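\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\DN}{\mathrm{DN}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ej}{e^{(j)}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\e}{\varepsilon}
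\newcommand{\nS}[1]{|#1|_{\Sigma}}

\begin{document}

\title{Multivariate approximation in total variation:\\
a short proof using the Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour, Luczak \& Xia gave three conditions under which a random vector in~$\Z^d$
is close in total variation to the equilibrium distribution of a Markov jump process.
We give a short proof of their theorem, with somewhat better dependence on the dimension.
Both distributions are compared with a discrete normal distribution, by two applications
of one estimate derived from the Ornstein--Uhlenbeck semigroup. The jump process
enters only through its balance equations, so that no couplings, hitting times or
martingales are needed.
\end{abstract}

\section{Introduction}\label{S:intro}

No integer valued random variable is close in total variation to a normally distributed one.
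A central limit theorem that covers all events therefore needs approximating
distributions that live on the lattice. In one dimension, Stein's method works well for
translated Poisson distributions (R\"ollin, 2005, 2007) and for discretized normal
distributions (Chen, Goldstein \& Shao, 2011, Theorem~7.4; Fang, 2014). The error bounds
resemble those for normal approximation, with one further ingredient: the total variation
distance between a distribution and its unit translate.

Barbour, Luczak \& Xia (2018a,b), referred to below as Parts I and~II, developed such
a theory in~$\Z^d$. Its data are a size parameter~$n$, a vector $c\in\R^d$, a $d\times d$
matrix~$A$ whose eigenvalues have negative real parts, and a symmetric positive definite
matrix~$\sigma^2$. These determine a symmetric positive definite matrix~$\Sigma$ through
\begin{equation}\label{lyap}
  A\Sigma+\Sigma A^T+\sigma^2 \ =\ 0,
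\end{equation}
and hence a norm $\nS{y}:=(y^T\Sigma^{-1}y)^{1/2}$. Write $\Delta_Jh(w):=h(w+J)-h(w)$
for $J\in\Z^d$, abbreviated to $\Delta_jh(w)$ when $J$ is the coordinate vector~$\ej$. Let
$\Delta h$ and $\Delta^2h$ be the vector $(\Delta_jh)$ and the matrix $(\Delta_j\Delta_kh)$.
The Stein operator of Part~I is
\begin{equation}\label{tildeA}
  \tA_nh(w) \ :=\ \frac n2\tr\bigl(\sigma^2\Delta^2h(w)\bigr)+\Delta h(w)^TA(w-nc),
  \qquad w\in\Z^d.
\end{equation}
The approximating distribution $\Pi_n^\delta$ is the equilibrium of a Markov jump
process~$X_n^\delta$, which is confined to the ball $\nS{x-nc}\le n\delta$ and has
a generator close to~$\tA_n$.

The main result of Part~I, its Theorem~4.8, shows that a random vector $W\in\Z^d$ has a
distribution close to~$\Pi_n^\delta$ if three conditions hold. The second moments of $W-nc$
must be of order~$n$; a truncated form of $\E\tA_nh(W)$ must be small; and so must the
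translation distances, which we collect in
\[
  s(W) \ :=\ \Bigl\{\sum_{j=1}^d\dtv\bigl(\law(W),\law(W+\ej)\bigr)^2\Bigr\}^{1/2}.
\]
The discrete normal approximations of Part~II and of Barbour \& Xia (2019) rest on this theorem.
The only earlier proof known to us is the original one. It solves the Stein equation
for~$X_n^\delta$ itself, and bounds the differences of the solution by means of exit time
estimates, Radon--Nikodym martingales on path space and a coupling in several phases.

Here, we work instead with the Ornstein--Uhlenbeck generator
\begin{equation}\label{OU}
  \cG_nh(y) \ :=\ \frac n2\tr\bigl(\sigma^2D^2h(y)\bigr)+Dh(y)^TA(y-nc),\qquad y\in\R^d,
\end{equation}
for which the corresponding bounds come from differentiating a normal density
(Lemma~\ref{L:OU}). The obstacle is that second differences must then be
replaced by second derivatives, and Taylor's theorem gives an error that is not small.
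We remove it by adding to~$W$ an independent vector~$U$, uniform on the unit cube.
The distribution of $W+U$ changes little under \emph{fractional} translations if $s(W)$ is small,
and so the replacement is accurate in expectation. This leads to
Proposition~\ref{P:compare}, which compares $\law(W)$ with the discrete normal distribution
$\DN:=\DN_d(nc,n\Sigma)$. That is the distribution giving each $x\in\Z^d$ the
$\mathcal N_d(nc,n\Sigma)$-probability of the cube $x+[-\frac12,\frac12)^d$.

The same proposition applies to $X\sim\Pi_n^\delta$, given bounds on its second moments and
on~$s(X)$. These are obtained in Section~\ref{S:process}, by substituting into the balance
equations a quadratic function and the logarithm of the equilibrium probabilities.
The triangle inequality then gives Theorem~\ref{T:main}, which contains Theorem~4.8 of Part~I.
No estimate from Parts I and~II is assumed. A matrix factorization of Tropp~(2015) is quoted,
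as it is in Part~I, in order to define the process.

The individual devices have precedents. The generator approach is due to
Barbour (1988, 1990) and G\"otze~(1991), and Lemma~\ref{L:OU} is a version of G\"otze's
calculation with smoothed test functions. Closest in spirit is Fang~(2014), who combines the
normal Stein equation for step functions with translation distances in one dimension.
Gurvich~(2014) and Braverman \& Dai~(2017) approximate equilibria of Markov chains through the
Stein equation of a diffusion, and Braverman~(2022) discusses the choice between that equation and
the one for the chain. Adding a uniform variable is a familiar way of leaving
the lattice; see Gavalakis \& Kontoyiannis~(2021). Lemma~\ref{L:moment} follows the drift
calculation in Part~I. Lemma~\ref{L:shift} is a lattice version of the Fisher information bound
for invariant measures of diffusions (Bogachev \& R\"ockner, 1995; see also Bedrossian,
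Blumenthal \& Punshon-Smith, 2022), and uses an inequality standard in entropy methods
(Kipnis \& Landim, 1999, Appendix~1). It takes the place of the pathwise arguments for
translation distances in Socoll \& Barbour~(2010) and in Part~I.

\section{The analysis of $X_n^\delta$}\label{S:process}

\subsection{Construction and conventions}\label{S:setup}

We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\preceq$ for
the positive semidefinite order. The condition number of a positive definite matrix~$M$ is
$\rho(M):=\lmax(M)/\lmin(M)$. Put
\[
  \Lbar:=\frac{\tr\sigma^2}{d},\qquad
  \delta_0:=\frac{\lmin(\sigma^2)}{8\|A\|},\qquad
  \delta_1:=\frac{\delta_0}{\sqrt{\lmax(\Sigma)}}.
\]

Theorem~1.1 of Tropp~(2015) states that any positive definite $d\times d$ matrix~$M$ is a finite
positive linear combination of matrices $JJ^T$, with $J\in\Z^d$ and
$\max_i|J_i|\le1+\frac12\sqrt{(d-1)\rho(M)}$. Apply it to $M=\sigma^2-\frac12\lmin(\sigma^2)I$,
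for which $\rho(M)\le2\rho(\sigma^2)$. Represent $\frac12\lmin(\sigma^2)I$ using the
coordinate vectors, and share each weight equally between $J$ and~$-J$. The result is a finite set
$\JJ=-\JJ\subset\Z^d\setminus\{0\}$, containing every~$\ej$, and weights $g_J=g_{-J}>0$, such that
\begin{equation}\label{weights}
\begin{gathered}
  \sum_{J\in\JJ}g_JJJ^T=\sigma^2,\qquad \min_j g_{\ej}\ge\tfrac14\lmin(\sigma^2),\\
  \max_{J\in\JJ}\max_i|J_i|\le1+\tfrac12\sqrt{2(d-1)\rho(\sigma^2)}.
\end{gathered}
\end{equation}
Fix any such set and weights. The process~$X_n$ jumps from $x$ to $x+J$ at rate
\[
  q_J(x)\ :=\ \begin{cases}
      ng_J+(A(x-nc))_j, & J=\ej,\ 1\le j\le d;\\
      ng_J, & \text{for all other } J\in\JJ.
  \end{cases}
\]
If $|x-nc|\le n\delta_0$, then $|A(x-nc)|\le n\lmin(\sigma^2)/8$, so that
\begin{equation}\label{rates}
  \tfrac12ng_J\ \le\ q_J(x)\ \le\ \tfrac32ng_J,\qquad J\in\JJ.
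\end{equation}
The drift is $\sum_Jq_J(x)J=A(x-nc)$, and $\sum_Jq_J(nc)JJ^T=n\sigma^2$. These
are the \emph{elementary processes} of Theorem~3.2 of Part~I, and the properties just listed
are the Assumptions G0, G1 and S2--S4 required of them there.

Now fix $n\ge2$, $v>0$ and $0<2\delta'\le\delta\le\delta_1$. Define
\[
  B:=\{x\in\Z^d\colon\nS{x-nc}\le n\delta\},\qquad
  Q_J(x):=q_J(x)\,I[x\in B,\ x+J\in B],
\]
and note that \eqref{rates} holds on~$B$. The process~$X_n^\delta$ on~$B$ has rates~$Q_J$.
We write
\[
  \cA_nh(x):=\sum_{J\in\JJ}q_J(x)\Delta_Jh(x),\qquad
  \cA_n^\delta h(x):=\sum_{J\in\JJ}Q_J(x)\Delta_Jh(x).
\]
These two operators agree on $B\setminus\partial B$, where
\[
  \partial B\ :=\ \{x\in B\colon x+J\notin B\text{ for some }J\in\JJ\}.
\]
Since $B$ is finite, $X_n^\delta$ has an equilibrium distribution whenever $B$ is not empty.
Let $\Pi_n^\delta$ be any such distribution; uniqueness is not needed. Throughout,
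$X\sim\Pi_n^\delta$, so that we have the balance equations
\begin{equation}\label{balance}
  \E\,\cA_n^\delta h(X)\ =\ 0\qquad\text{for all }h\colon\Z^d\to\R.
\end{equation}

The letter~$C$ denotes a constant, not necessarily the same at each appearance, that depends
only on $v$, $\delta'$, $\|A\|/\Lbar$ and the extreme eigenvalues of $\sigma^2/\Lbar$
and~$\Sigma$. In particular, all dependence on $n$ and~$d$ is shown explicitly.
Dividing $A$, $\sigma^2$ and the~$g_J$ by~$\Lbar$ divides $\tA_n$ by~$\Lbar$, and leaves
$\Sigma$, $\delta_1$ and~$\Pi_n^\delta$ unchanged. We may therefore take $\Lbar=1$, and do so
everywhere except in the statements of Theorem~\ref{T:main} and Corollary~\ref{C:DN}.
Then \eqref{weights} gives
\begin{equation}\label{sums}
  \sum_{J\in\JJ}g_J\ \le\ \sum_{J\in\JJ}g_J|J|\ \le\ \sum_{J\in\JJ}g_J|J|^2\ =\ d,
  \qquad \max_{J\in\JJ}|J|\ \le\ Cd.
\end{equation}
Finally, we set $\alpha:=\lmin(\sigma^2)/\lmax(\Sigma)$, so that $\sigma^2\succeq\alpha\Sigma$.

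\subsection{$\Pi_n^\delta$ is concentrated near $nc$}

\begin{lemma}\label{L:moment}
We have $\E\nS{X-nc}^2\le Cdn$ and $\pr[X\in\partial B]\le Cd/n$.
\end{lemma}

\begin{proof}
Let $h_0(x):=\nS{x-nc}^2$. Take $x\in B$, and write $y:=x-nc$. A jump out of~$B$
would increase~$h_0$, so that
\[
  \cA_n^\delta h_0(x)\ \le\ \cA_nh_0(x)\ =\ 2y^T\Sigma^{-1}Ay+\sum_{J\in\JJ}q_J(x)\nS{J}^2 .
\]
By~\eqref{lyap}, the first term equals $-y^T\Sigma^{-1}\sigma^2\Sigma^{-1}y\le-\alpha h_0(x)$.
The second is at most $Cdn$, by \eqref{rates} and~\eqref{sums}. Thus \eqref{balance} gives
$\alpha\E h_0(X)\le Cdn$.

If $\max_J\nS{J}\le n\delta/2$, then $h_0>(n\delta')^2$ on~$\partial B$, and the second claim
follows from Markov's inequality. Otherwise $n\le Cd$ by~\eqref{sums}, and the claim is trivial.
\end{proof}

\subsection{The effect of translating $\Pi_n^\delta$}

\begin{lemma}\label{L:shift}
We have $s(X)\le Cdn^{-1/2}$.
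\end{lemma}

\begin{proof}
Let $\pi(x):=\pr[X=x]$. Put $\ell(x):=\log\pi(x)$ if $\pi(x)>0$, and $\ell(x):=0$ otherwise.
For $a,b>0$,
\[
  a\log(b/a)\ \le\ 2a\bigl(\sqrt{b/a}-1\bigr)\ =\ b-a-\bigl(\sqrt b-\sqrt a\bigr)^2 .
\]
If $Q_J(x)>0$ and $\pi(x)>0$, then $\pi(x+J)>0$ by stationarity. Hence, whenever $Q_J(x)>0$,
\[
  \pi(x)\Delta_J\ell(x)\ \le\ \Delta_J\pi(x)-\bigl(\Delta_J\sqrt\pi(x)\bigr)^2,
\]
both sides being zero if $\pi(x)=0$. Multiply by~$Q_J(x)$, and add over $x$ and~$J$.
The left hand side gives zero, by~\eqref{balance}, and so
\[
  \mathcal E\ :=\ \sum_{x,J}Q_J(x)\bigl(\Delta_J\sqrt\pi(x)\bigr)^2
  \ \le\ \E\sum_{J\in\JJ}\{Q_J(X-J)-Q_J(X)\}.
\]
If $X\notin\partial B$, all the points $X\pm J$ lie in~$B$, and the last sum equals
$-\tr A\le d\|A\|$. If $X\in\partial B$, it is at most $\frac32nd$, by \eqref{rates}
and~\eqref{sums}. Lemma~\ref{L:moment} thus shows that $\mathcal E\le Cd^2$.

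Now $|b-a|=|\sqrt b-\sqrt a|(\sqrt b+\sqrt a)$, so the Cauchy--Schwarz inequality gives
\[
  \dtv\bigl(\law(X),\law(X+\ej)\bigr)^2\ \le\ \sum_{x\in\Z^d}\bigl(\Delta_j\sqrt\pi(x)\bigr)^2 .
\]
For the terms in which both $x$ and $x+\ej$ lie in~$B$, we have
$Q_{\ej}(x)\ge n\lmin(\sigma^2)/8$. The remaining terms add to at most $2\pr[X\in\partial B]$.
Summing over~$j$, we find that
\[
  s(X)^2\ \le\ Cn^{-1}\mathcal E+2d\,\pr[X\in\partial B]\ \le\ Cd^2/n. \qedhere
\]
\end{proof}

\section{Stein's method based on the Ornstein--Uhlenbeck process}\label{S:stein}

In this section, $Z\sim\mathcal N_d(0,I)$ and $N\sim\mathcal N_d(nc,n\Sigma)$, and $U$ is
uniform on $[-\frac12,\frac12)^d$. They are independent of each other and of everything else.

\subsection{An approximate solution of the Stein equation}

\begin{lemma}\label{L:OU}
Let $f\colon\R^d\to[0,1]$ be measurable, and put $\bar f(y):=\E f(y+\Sigma^{1/2}Z)$.
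There is a twice continuously differentiable function~$h$ such that, for all $y\in\R^d$,
\begin{equation}\label{factors}
  |h(y)|\le C\log n,\qquad |Dh(y)|\le Cn^{-1/2},\qquad \|D^2h(y)\|\le Cn^{-1}\log n,
\end{equation}
and
\begin{equation}\label{stein}
  \bigl|\cG_nh(y)-\bar f(y)+\E f(N)\bigr|\ \le\ Cn^{-1}|y-nc|+(d/n)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $V$ positive definite, let $F_V(m):=\E f(m+V^{1/2}Z)$. Differentiating the normal density gives
\begin{align*}
  V^{1/2}DF_V(m)&=\E\{Zf(m+V^{1/2}Z)\},\\
  V^{1/2}D^2F_V(m)V^{1/2}&=\E\{(ZZ^T-I)f(m+V^{1/2}Z)\}.
\end{align*}
Since $\E|a^TZ|\le1$ and $\E|(a^TZ)^2-1|\le2$ for any unit vector~$a$, it follows that
\begin{equation}\label{gauss}
  |V^{1/2}DF_V(m)|\le1,\qquad \|V^{1/2}D^2F_V(m)V^{1/2}\|\le2 .
\end{equation}

Let $S_t:=e^{tA}\Sigma e^{tA^T}$. By~\eqref{lyap},
$dS_t/dt=-e^{tA}\sigma^2e^{tA^T}\preceq-\alpha S_t$, and hence
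\begin{equation}\label{decay}
  S_t\ \preceq\ e^{-\alpha t}\Sigma .
\end{equation}
The diffusion with generator~$\cG_n$, started at~$y$, is normally distributed at time~$t$, with
mean $nc+e^{tA}(y-nc)$ and covariance $n\int_0^te^{rA}\sigma^2e^{rA^T}dr=n(\Sigma-S_t)$.
Its semigroup thus takes $\bar f$ to
\[
  u_t(y)\ :=\ F_{V_t}\bigl(nc+e^{tA}(y-nc)\bigr),\qquad\text{where}\quad V_t:=\Sigma+n(\Sigma-S_t).
\]
As $\bar f$ has bounded derivatives of all orders, the backward equation
$\partial u_t/\partial t=\cG_nu_t$ holds. We define
\[
  T:=\alpha^{-1}\log n,\qquad h:=-\int_0^Tu_t\,dt,\qquad\text{so that}\quad \cG_nh=\bar f-u_T .
\]

By~\eqref{gauss}, $|Du_t|\le\beta_t$ and $\|D^2u_t\|\le2\beta_t^2$, where
$\beta_t:=\|V_t^{-1/2}e^{tA}\|$. From~\eqref{decay}, we have
$V_t\succeq\{1+n(e^{\alpha t}-1)\}S_t$, and clearly $S_t\succeq\lmin(\Sigma)e^{tA}e^{tA^T}$.
Therefore
\[
  \beta_t^2\ \le\ \frac{C}{1+n(e^{\alpha t}-1)} .
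\]
The bounds~\eqref{factors} follow, because $|h|\le T$,
\[
  \int_0^T\beta_t\,dt\le\frac C{\sqrt n}\int_0^\infty\frac{dt}{\sqrt{e^{\alpha t}-1}}
  \qquad\text{and}\qquad
  \int_0^T\beta_t^2\,dt\le C\int_0^T\frac{dt}{1+\alpha nt}.
\]

For~\eqref{stein}, note first that $\beta_T\le C/n$, so that $|u_T(y)-u_T(nc)|\le Cn^{-1}|y-nc|$.
Next, \eqref{decay} gives $0\preceq V_T-n\Sigma\preceq\Sigma$. Thus
$u_T(nc)=\E F_{n\Sigma}(nc+\xi)$, for a centred normal vector~$\xi$ with covariance at
most~$\Sigma$. Since $\E f(N)=F_{n\Sigma}(nc)$, the first bound in~\eqref{gauss} yields
\[
  |u_T(nc)-\E f(N)|\ \le\ n^{-1/2}\,\E\nS{\xi}\ \le\ (d/n)^{1/2}. \qedhere
\]
\end{proof}

\subsection{From derivatives to differences}

\begin{lemma}\label{L:cube}
Let $W$ be a random vector in~$\Z^d$, and let $Y:=W+U$. Then, for any bounded measurable~$\varphi$
and any $y\in\R^d$,
\[
  |\E\varphi(Y+y)-\E\varphi(Y)|\ \le\ 2s(W)\,|y|\,\sup|\varphi| .
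\]
\end{lemma}

\begin{proof}
Let $0\le t\le1$. In the unit cube centred at $x\in\Z^d$, the densities of $Y$ and $Y+t\ej$
agree outside a slab of volume~$t$. On the slab, they equal $\pr[W=x]$ and $\pr[W+\ej=x]$
respectively. Hence
\[
  \dtv\bigl(\law(Y),\law(Y+t\ej)\bigr)\ =\ t\,\dtv\bigl(\law(W),\law(W+\ej)\bigr).
\]
By translation invariance and the triangle inequality, $\dtv(\law(Y),\law(Y+y))$ is at most
$\sum_j|y_j|\,\dtv(\law(W),\law(W+\ej))\le|y|\,s(W)$.
\end{proof}

To treat $\tA_n$ and~$\cA_n$ together, we consider operators of the form
\begin{equation}\label{B}
  \cB h(w)\ =\ \frac n2\sum_{J,K}b_{JK}\,\Delta_J\Delta_Kh(w)+\Delta h(w)^TA(w-nc),
\end{equation}
where the sum is over finitely many pairs of non-zero vectors in~$\Z^d$, and the real coefficients
satisfy $\sum_{J,K}b_{JK}JK^T=\sigma^2$. We write
\[
  \Gamma(\cB)\ :=\ \sum_{J,K}|b_{JK}|\,|J|\,|K|\,(|J|+|K|),
\]
noting that $\Gamma(\cB)\ge\tr\sigma^2=d$. For~$\tA_n$, the coefficients are the entries
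of~$\sigma^2$, whose moduli add to at most $d^{3/2}\|\sigma^2\|$. For~$\cA_n$, the identity
$\Delta_J+\Delta_{-J}=-\Delta_J\Delta_{-J}$ and the symmetry of the weights show that we can take
$b_{J,-J}=-g_J$, $J\in\JJ$. Using~\eqref{sums}, we thus have
\begin{equation}\label{Gamma}
  \Gamma(\tA_n)\ \le\ Cd^{3/2},\qquad \Gamma(\cA_n)\ =\ 2\sum_{J\in\JJ}g_J|J|^3\ \le\ Cd^2 .
\end{equation}

\begin{proposition}\label{P:compare}
For each $E\subset\Z^d$, there is a function $H\colon\Z^d\to\R$ such that, for all $J,K\in\Z^d$,
\begin{equation}\label{H}
  |H|\le C\log n,\quad |\Delta_JH|\le Cn^{-1/2}|J|,\quad
  |\Delta_J\Delta_KH|\le C|J|\,|K|\,n^{-1}\log n,
\end{equation}
and such that, for any operator~$\cB$ as in~\eqref{B} and any integrable random vector
$W\in\Z^d$,
\begin{multline*}
  \bigl|\pr[W\in E]-\DN\{E\}-\E\,\cB H(W)\bigr|\\
  \le\ C\bigl\{d^{1/2}n^{-1/2}+d^{1/2}n^{-1}\E|W-nc|+\Gamma(\cB)s(W)\bigr\}\log n .
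\end{multline*}
\end{proposition}

\begin{proof}
Let $f$ be the indicator of $E+[-\frac12,\frac12)^d$, let $h$ be as in Lemma~\ref{L:OU},
and define $H(w):=\E h(w+U)$. Then \eqref{H} follows from~\eqref{factors} and the formula
\begin{equation}\label{second}
  \Delta_J\Delta_Kh(y)\ =\ \int_0^1\!\!\int_0^1J^TD^2h(y+\theta J+\theta'K)K\,d\theta\,d\theta' .
\end{equation}

With $Y:=W+U$, we have $\E f(Y)=\pr[W\in E]$ and $\E f(N)=\DN\{E\}$. Lemma~\ref{L:cube}
gives $|\E\bar f(Y)-\E f(Y)|\le2s(W)\E|\Sigma^{1/2}Z|\le Cd^{1/2}s(W)$. Hence,
by~\eqref{stein} and because $|U|\le d^{1/2}$,
\[
  \bigl|\pr[W\in E]-\DN\{E\}-\E\,\cG_nh(Y)\bigr|
  \ \le\ C\bigl\{d^{1/2}n^{-1/2}+n^{-1}\E|W-nc|+d^{1/2}s(W)\bigr\}.
\]
It remains to compare $\E\,\cG_nh(Y)$ with $\E\,\cB H(W)$. Since
$\tr(\sigma^2D^2h)=\sum_{J,K}b_{JK}J^TD^2h\,K$, we have
\begin{align*}
  \E\,\cB H(W)-\E\,\cG_nh(Y)
  \ &=\ \frac n2\sum_{J,K}b_{JK}\,\E\bigl\{\Delta_J\Delta_Kh(Y)-J^TD^2h(Y)K\bigr\}\\
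  &\quad+\E\bigl\{(\Delta h(Y)-Dh(Y))^TA(W-nc)-Dh(Y)^TAU\bigr\}.
\end{align*}
In the first line, we use \eqref{second}, and apply Lemma~\ref{L:cube} with
$\varphi=J^TD^2h\,K$ and $y=\theta J+\theta'K$. By~\eqref{factors}, the modulus of this line is at most
$C\Gamma(\cB)s(W)\log n$. In the second line, each coordinate of $\Delta h-Dh$ has modulus at most
$Cn^{-1}\log n$, by Taylor's theorem and~\eqref{factors}. The modulus of that line is thus at most
$Cd^{1/2}\{n^{-1}\E|W-nc|\log n+n^{-1/2}\}$. Adding the three bounds, and recalling that
$\Gamma(\cB)\ge d$, completes the proof.
\end{proof}

\subsection{Total variation approximation}

For $h\colon\Z^d\to\R$, let $\|h\|_\infty$, $\|\Delta h\|_\infty$ and $\|\Delta^2h\|_\infty$
be the suprema of $|h(w)|$, $|\Delta_jh(w)|$ and $|\Delta_j\Delta_kh(w)|$, taken over all
$w\in\Z^d$ and $1\le j,k\le d$.

\begin{theorem}\label{T:main}
Let $c$, $A$ and~$\sigma^2$ be as in Section~\ref{S:intro}, with the associated elementary
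processes as in Section~\ref{S:setup}. Let $n\ge2$, $v>0$ and $0<2\delta'\le\delta\le\delta_1$.
Suppose that the random vector $W\in\Z^d$ satisfies
\begin{enumerate}
\item[\rm(i)] $\E\nS{W-nc}^2\le dvn$;
\item[\rm(ii)] $\dtv(\law(W),\law(W+\ej))\le\e_1$ for $1\le j\le d$;
\item[\rm(iii)] for all bounded $h\colon\Z^d\to\R$,
\begin{multline*}
  \bigl|\E\{\tA_nh(W)\,I[\nS{W-nc}\le n\delta'/3]\}\bigr|\\
  \le\ \Lbar\bigl(\e_{20}\|h\|_\infty+\e_{21}n^{1/2}\|\Delta h\|_\infty
      +\e_{22}n\|\Delta^2h\|_\infty\bigr),
\end{multline*}
\end{enumerate}
for some $\e_1,\e_{20},\e_{21},\e_{22}\ge0$. Then
\[
  \dtv(\law(W),\Pi_n^\delta)\ \le\
  C\bigl(d^3n^{-1/2}+d^2\e_1+\e_{20}+\e_{21}+\e_{22}\bigr)\log n,
\]
where $C$ depends only on $v$, $\delta'$, $\|A\|/\Lbar$ and the extreme eigenvalues of
$\sigma^2/\Lbar$ and~$\Sigma$.
\end{theorem}

\begin{proof}
Take $\Lbar=1$. Fix $E\subset\Z^d$, and let $H$ be as in Proposition~\ref{P:compare}.

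We first apply the proposition to $W$ and~$\tA_n$. By (i) and~(ii), we have
$\E|W-nc|\le C(dn)^{1/2}$ and $s(W)\le d^{1/2}\e_1$. With~\eqref{Gamma}, this gives
\[
  |\pr[W\in E]-\DN\{E\}|\ \le\ |\E\tA_nH(W)|+C(dn^{-1/2}+d^2\e_1)\log n .
\]
Let $G$ be the event $\{\nS{W-nc}>n\delta'/3\}$. By (iii) and~\eqref{H}, the complement of~$G$
contributes at most $C(\e_{20}+\e_{21}+\e_{22})\log n$ to $|\E\tA_nH(W)|$.
On~$G$, we use the bound
\[
  |\tA_nH(w)|\ \le\ C\bigl(d^{3/2}\log n+d^{1/2}n^{-1/2}|w-nc|\bigr),
\]
which follows from~\eqref{H}. Since $I[G]\le3\nS{W-nc}/(n\delta')$, Condition~(i) gives
$\pr[G]\le C(d/n)^{1/2}$ and $\E\{|W-nc|I[G]\}\le Cd$. So $G$ contributes at most
$Cd^2n^{-1/2}\log n$. As $E$ is arbitrary,
\begin{equation}\label{WDN}
  \dtv(\law(W),\DN)\ \le\ C\bigl\{d^2(n^{-1/2}+\e_1)+\e_{20}+\e_{21}+\e_{22}\bigr\}\log n .
\end{equation}

We now apply the proposition to $X$ and~$\cA_n$. By Lemmas \ref{L:moment} and~\ref{L:shift}
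and by~\eqref{Gamma},
\[
  |\pr[X\in E]-\DN\{E\}|\ \le\ |\E\,\cA_nH(X)|+Cd^3n^{-1/2}\log n .
\]
The function $\cA_nH-\cA_n^\delta H$ vanishes on $B\setminus\partial B$. On~$\partial B$, its
modulus is at most $Cn^{1/2}\sum_Jg_J|J|\le Cdn^{1/2}$, by \eqref{rates}, \eqref{sums}
and~\eqref{H}. Hence \eqref{balance} and Lemma~\ref{L:moment} give
$|\E\,\cA_nH(X)|\le Cdn^{1/2}\,\pr[X\in\partial B]\le Cd^2n^{-1/2}$, and so
\begin{equation}\label{XDN}
  \dtv(\Pi_n^\delta,\DN)\ \le\ Cd^3n^{-1/2}\log n .
\end{equation}
The theorem follows from \eqref{WDN}, \eqref{XDN} and the triangle inequality.
\end{proof}

\begin{remark}
In Theorem~4.8 of Part~I, $n$ has to exceed a threshold, and $\delta\le\min\{1,\delta_1/3\}$.
The suprema in~(iii) are taken there only over a ball around~$nc$, which makes that condition more
restrictive than ours. The bound obtained is
\[
  C\bigl(d^3n^{-1/2}+d^4\e_1+\e_{20}+d^{1/4}\e_{21}+d^{1/2}\e_{22}\bigr)\log n,
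\]
with a constant that may depend on all the quantities allowed above. That theorem is thus implied by
Theorem~\ref{T:main}. Our argument does not give the bounds of Theorem~4.1 of Part~I on the solutions
of the Stein equation for~$X_n^\delta$, since these solutions are never used.
\end{remark}

\section{Application: discrete normal approximation}

In Part~II, discrete normal approximation is deduced from Theorem~4.8 of Part~I, by checking
that $\DN_d(nc,n\Sigma)$ satisfies its three conditions. That step is now unnecessary, because the
conclusion has already appeared as~\eqref{WDN}.

\begin{corollary}\label{C:DN}
If $n\ge2$ and $W$ satisfies Conditions {\rm(i)--(iii)} of Theorem~\ref{T:main}, then
\[
  \dtv\bigl(\law(W),\DN_d(nc,n\Sigma)\bigr)\ \le\
  C\bigl\{d^2(n^{-1/2}+\e_1)+\e_{20}+\e_{21}+\e_{22}\bigr\}\log n .
\]
\end{corollary}

The corresponding bound in Theorem~2.3 of Part~II has $d^4$ in place of~$d^2$, and factors
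$d^{1/4}$ and~$d^{1/2}$ multiplying $\e_{21}$ and~$\e_{22}$. The proof of~\eqref{WDN} uses only
Lemmas \ref{L:OU} and~\ref{L:cube} and Proposition~\ref{P:compare}, and so involves neither the jump
process nor Tropp's factorization.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item A. D. Barbour (1988). Stein's method and Poisson process convergence.
\emph{J. Appl. Probab.} \textbf{25A}, 175--184.

\item A. D. Barbour (1990). Stein's method for diffusion approximations.
\emph{Probab. Theory Related Fields} \textbf{84}, 297--322.

\item A. D. Barbour, M. J. Luczak \& A. Xia (2018a). Multivariate approximation in total variation, I:
equilibrium distributions of Markov jump processes. \emph{Ann. Probab.} \textbf{46}, 1351--1404.
arXiv:1512.07400.

\item A. D. Barbour, M. J. Luczak \& A. Xia (2018b). Multivariate approximation in total variation, II:
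discrete normal approximation. \emph{Ann. Probab.} \textbf{46}, 1405--1440. arXiv:1612.07519.

\item A. D. Barbour \& A. Xia (2019). Multivariate approximation in total variation using local
dependence. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1807.06715.

\item J. Bedrossian, A. Blumenthal \& S. Punshon-Smith (2022). A regularity method for lower bounds
on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} \textbf{227}.
arXiv:2007.15827.

\item V. I. Bogachev \& M. R\"ockner (1995). Regularity of invariant measures on finite and infinite
dimensional spaces and applications. \emph{J. Funct. Anal.} \textbf{133}, 168--223.

\item A. Braverman (2022). The prelimit generator comparison approach of Stein's method.
\emph{Stoch. Syst.} \textbf{12}. arXiv:2102.12027.

\item A. Braverman \& J. G. Dai (2017). Stein's method for steady-state diffusion approximations of
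$M/Ph/n+M$ systems. \emph{Ann. Appl. Probab.} \textbf{27}, 550--581.

\item L. H. Y. Chen, L. Goldstein \& Q.-M. Shao (2011). \emph{Normal approximation by Stein's method.}
Springer, Heidelberg.

\item X. Fang (2014). Discretized normal approximation by Stein's method.
\emph{Bernoulli} \textbf{20}, 1404--1431.

\item L. Gavalakis \& I. Kontoyiannis (2021). Entropy and the discrete central limit theorem.
arXiv:2106.00514.

\item F. G\"otze (1991). On the rate of convergence in the multivariate CLT.
\emph{Ann. Probab.} \textbf{19}, 724--739.

\item I. Gurvich (2014). Diffusion models and steady-state approximations for exponentially ergodic
Markovian queues. \emph{Ann. Appl. Probab.} \textbf{24}, 2527--2559.

\item C. Kipnis \& C. Landim (1999). \emph{Scaling limits of interacting particle systems.}
Springer, Berlin.

\item A. R\"ollin (2005). Approximation of sums of conditionally independent variables by the
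translated Poisson distribution. \emph{Bernoulli} \textbf{11}, 1115--1128.

\item A. R\"ollin (2007). Translated Poisson approximation using exchangeable pair couplings.
\emph{Ann. Appl. Probab.} \textbf{17}, 1596--1614.

\item S. N. Socoll \& A. D. Barbour (2010). Translated Poisson approximation to equilibrium
distributions of Markov population processes. \emph{Methodol. Comput. Appl. Probab.} \textbf{12}.
arXiv:0902.0884.

\item J. A. Tropp (2015). Integer factorization of a positive-definite matrix.
\emph{SIAM J. Discrete Math.} \textbf{29}. arXiv:1506.00340.

\end{list}
}

\end{document}
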